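\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ME}{\mathrm{M}_{1,1}(E)}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathsf{m}}
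\newcommand{\sm}{\mathsf{s}}

\title[The Optimal $T$-Ideal for Defect Orthogonality]
{The Optimal $T$-Ideal for the Orthogonality of Defect Ideals of Jordan Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any associative algebra over a field of characteristic different from $2$ and $3$, and let $T(A)$ be the ideal generated by the values of $[[[x_1,x_2],[x_3,x_4]],x_5]$ and $[[x,y]^2,x]$. For every Jordan homomorphism $\varphi$ on $A$, the multiplicative defects with one argument in $T(A)$ annihilate the whole antimultiplicative defect ideal, and vice versa. Furthermore, $\varphi$ is standard on the commutator ideal modulo an ideal annihilating $\varphi(T(A))$. In characteristic zero, $T$ is the ideal of identities of $\ME$, and it is the largest $T$-ideal with either property. The case $A=T(A)$ contains Nam's orthogonality theorem, whose hypothesis we prove to be necessary in characteristic zero.
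\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\F$ with $\operatorname{char}\F\ne2$. Algebras are associative and need not have an identity. We write $x\circ y=xy+yx$ and $[x,y]=xy-yx$. The subalgebra generated by a set $X$ is $\Alg(X)$, and $K(A)$ is the ideal of $A$ generated by all commutators. We abbreviate
$$L=[A,A],\qquad G=[L,L].$$

A \emph{Jordan homomorphism} is a linear map $\varphi\colon A\to B$ that preserves the product $\circ$. It is \emph{standard} if it is the sum of a homomorphism and an antihomomorphism whose images annihilate each other. Its \emph{defects} are
$$a(x,y)=\varphi(xy)-\varphi(x)\varphi(y),\qquad b(x,y)=\varphi(xy)-\varphi(y)\varphi(x).$$
For an ideal $I$ of $A$, let $V_\varphi(I)$ and $W_\varphi(I)$ be the ideals of $\Alg(\varphi(A))$ generated by $a(I,A)$ and $b(I,A)$. The \emph{defect ideals} are $V_\varphi=V_\varphi(A)$ and $W_\varphi=W_\varphi(A)$.

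The relation $a(x,y)b(x,y)=0$ goes back to Jacobson and Rickart \cite{JR}, and it underlies the theorem of Herstein \cite{Her} on Jordan homomorphisms onto prime rings. Bre\v{s}ar \cite[Theorem~3.13]{B25} showed that $\varphi$ is standard on $K(A)$ whenever $V_\varphi\cap W_\varphi=0$. Recently Nam \cite[Theorem~A]{Nam} proved that the hypothesis $A=\Alg(G)$ implies
\begin{equation}\label{eq:nam}
V_\varphi W_\varphi=W_\varphi V_\varphi=0,\qquad V_\varphi+W_\varphi=\Alg(\varphi(A)),
\end{equation}
so that $V_\varphi\cap W_\varphi$ annihilates $\varphi(A)$. The hypothesis is needed there to apply Bre\v{s}ar's theorem \cite[Theorem~2.1]{B22}, by which the \emph{cyclic defect}
$$J(x,y,z)=a(xy,z)+a(yz,x)+a(zx,y)$$
vanishes when one argument belongs to $\Alg(G)$.

For an arbitrary algebra one can only expect such conclusions on a suitable ideal. Using Zelmanov's tetrad-eating ideal \cite{Zel}, as McCrimmon \cite{McC} had done earlier, Bre\v{s}ar and Zelmanov \cite[Theorem~3.1]{BZ} proved that there is a $T$-ideal on whose values every Jordan homomorphism is standard modulo an annihilator. Every identity of $\mathrm M_2(\F)$ is nilpotent modulo their $T$-ideal. Their theorem also covers symmetric elements of algebras with involution, which we do not consider. It does not specify generators of the $T$-ideal or assert that it is maximal.

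We remove the hypothesis from Nam's theorem and, in characteristic zero, determine the largest $T$-ideal for both problems. Let $T$ be the $T$-ideal of the free algebra generated by the two polynomials of degree five
$$[[[x_1,x_2],[x_3,x_4]],x_5]\qquad\text{and}\qquad[[x,y]^2,x].$$
Thus $T(A)$ is the ideal of $A$ generated by their values.

\begin{thmA}
Assume that $\operatorname{char}\F\ne2,3$. Let $A$ be any algebra, let $\varphi\colon A\to B$ be a Jordan homomorphism, and put $I=T(A)$ and $C=\Alg(\varphi(A))$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V_\varphi(I)W_\varphi=W_\varphi V_\varphi(I)=0$ and $W_\varphi(I)V_\varphi=V_\varphi W_\varphi(I)=0$.
\item There is an ideal $N$ of $C$ with
$$V_\varphi W_\varphi+W_\varphi V_\varphi\subseteq N\subseteq V_\varphi\cap W_\varphi,\qquad N\varphi(I)=\varphi(I)N=0,$$
such that the induced map $K(A)\to C/N$ is standard. If $\varphi$ is the canonical map into the special universal envelope, one can take $N=V_\varphi\cap W_\varphi$.
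\item $J(x,y,z)=0$ whenever one of $x,y,z$ belongs to $I$.
\end{enumerate}
In characteristic $3$, the same assertions hold for the ideal $I$ generated by $[[[G,G],A],A]$ and the values of $[[x,y]^2,x]$.
\end{thmA}

If $A=\Alg(G)$, then $I=A$ in every characteristic other than $2$, and we recover \eqref{eq:nam}; see Corollary~\ref{cor:nam}.

Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many generators. The algebra $\ME$ consists of the $2\times2$ matrices with diagonal entries in $E_0$ and off-diagonal entries in $E_1$. A single map on this algebra limits all three parts of Theorem~A.

\begin{thmB}
The algebra $A=\ME$ has a Jordan automorphism $\varphi$ with the following properties. Let $\Gamma$ be any $T$-ideal such that $I=\Gamma(A)\ne0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V_\varphi(I)W_\varphi(I)\ne0$.
\item If $N$ is an ideal with $N\varphi(I)=0$, then the induced map $I\cap K(A)\to A/N$ is not standard.
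\item $J(I,I,A)\ne0$.
\end{enumerate}
Consequently, in characteristic zero a $T$-ideal can replace $T$ in any one part of Theorem~A if and only if it is contained in $T$.
\end{thmB}

The same algebra is the key to the converse of Nam's theorem.

\begin{thmC}
If $\operatorname{char}\F=0$, the following conditions on an algebra $A$ are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A=\Alg([[A,A],[A,A]])$.
\item $A=T(A)$.
\item Every Jordan homomorphism defined on $A$ satisfies \eqref{eq:nam}.
\end{enumerate}
\end{thmC}

Two questions are left open. We do not determine the largest $T$-ideal in positive characteristic. Also, for a map other than the universal one, we prove that the full intersection $V_\varphi\cap W_\varphi$ is annihilated by the image of $T(A)K(A)+K(A)T(A)$, but we do not know whether it is annihilated by $\varphi(T(A))$.

From \cite{Nam} we take the idea of treating mixed products of defects as alternating multilinear maps. The new difficulty is that $J$ does not vanish. We work in the special universal envelope, where the two defects extend to derivations and $J$ takes central values. The main step is the identity
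$$a(x,y)\,b(g,z)=a(g,z)\,b(x,y)\qquad(g\in G),$$
which we obtain from a linear system in seven variables. A second system, in nine variables, then shows that the image of $[G,A]$ annihilates the mixed products.

Section~\ref{sec:env} develops the calculus in the universal envelope. Section~\ref{sec:id} contains the defect identities and ends with the proof of Theorem~A. Theorem~B is proved in Section~\ref{sec:sharp}, consequences are drawn in Section~\ref{sec:cons}, and Section~\ref{sec:conv} is devoted to Theorem~C.

\section{The universal envelope and the cyclic defect}\label{sec:env}

Let $U$ be the special universal envelope of the Jordan algebra $(A,\circ)$, with canonical map $x\mapsto\hat x$. Thus $U$ is generated by the elements $\hat x$, and every Jordan homomorphism on $A$ factors uniquely through an algebra homomorphism on $U$. In this section and the next, the symbols $a,b,J,V,W$ refer to the map $x\mapsto\hat x$, and $Q=V\cap W$. The maps $a$ and $b$ are skew-symmetric. For an ideal $R$ of $U$, we write $\Ann R$ for its two-sided annihilator in $U$, which is again an ideal. The symbol $\cyc$ denotes summation over the cyclic permutations of $x,y,z$.

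The universal property provides an involution $*$ of $U$ that fixes every $\hat x$. It interchanges $a(x,y)$ and $b(x,y)$, and hence $V$ and $W$. Applied to maps into the dual numbers over $U$, it also provides for each $z\in A$ a derivation $D_z$ of $U$ with $D_z\hat x=\widehat{[z,x]}$. This derivation preserves $V$ and $W$. Put
$$\partial^{\pm}_z=\tfrac12(D_z\pm\ad\hat z).$$
Since
\begin{equation}\label{eq:ab}
a(x,y)+b(x,y)=\widehat{[x,y]},\qquad b(x,y)-a(x,y)=[\hat x,\hat y],
\end{equation}
we have $\partial_z^+\hat x=b(z,x)$ and $\partial^-_z\hat x=a(z,x)$. Jordan homomorphisms preserve $[[x,y],z]=x\circ(y\circ z)-y\circ(x\circ z)$. Comparing derivations on generators therefore gives
\begin{equation}\label{eq:inner}
\ad[\hat x,\hat y]=D_{[x,y]},\qquad \ad b(x,y)=\partial^+_{[x,y]},\qquad \ad a(x,y)=-\partial^-_{[x,y]}.
\end{equation}
In particular, $[b(x,y),\hat z]=b([x,y],z)$ and $[a(x,y),\hat z]=-a([x,y],z)$. So the values of $a$ generate $V$ both as a left ideal and as a right ideal, and an element that annihilates them on both sides lies in $\Ann V$. The same holds for $b$ and $W$.

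Our first lemma contains the Leibniz formula of \cite[Lemma~3.2]{Nam}, with the correction term required for a general algebra.

\begin{lemma}\label{lem:basic}
The map $J$ is alternating, its values are central elements of $U$ lying in $Q$, and $J(x,y,z)^*=-J(x,y,z)$. Moreover,
\begin{gather}
\cyc a([x,y],z)=2J(x,y,z)=-\cyc b([x,y],z),\label{eq:jac}\\
\partial_z^+a(x,y)=J(x,y,z)=-\partial^-_zb(x,y),\label{eq:mixed}\\
\partial_z^+b(x,y)=-J(x,y,z)-b([x,y],z),\label{eq:pure}\\
b(z,xy)=b(z,x)\hat y+\hat x\,b(z,y)+J(x,y,z),\label{eq:leib}\\
[b(z,w),a(x,y)]=J([z,w],x,y)=-J([x,y],z,w),\label{eq:comm}\\
a(x,y)\circ b(x,z)=2\hat xJ(x,y,z)-J(x^2,y,z).\label{eq:square}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the definitions, we find
\begin{align*}
\partial^+_za(x,y)&=b(z,xy)-b(z,x)\hat y-\hat x\,b(z,y)\\
&=\widehat{zxy}-\widehat{zx}\,\hat y-\widehat{xy}\,\hat z+\hat x\,\widehat{yz}\\
&=a(zx,y)+a(xy,z)-a(x,yz)=J(x,y,z).
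\end{align*}
This proves \eqref{eq:leib} and the first half of \eqref{eq:mixed}. It also shows that the cyclically invariant map $J$ is skew-symmetric in $x,y$, hence alternating. Next,
$$2J(x,y,z)=(D_z+\ad\hat z)a(x,y)=a([z,x],y)+a(x,[z,y])+a([x,y],z).$$
Together with \eqref{eq:ab} and the Jacobi identity, this gives \eqref{eq:jac}. Hence $J$ takes values in $Q$ and changes sign under $*$. By \eqref{eq:inner}, \eqref{eq:jac} and the Jacobi identity, $\ad J(x,y,z)=0$.

In the same way, $2\partial^-_zb(x,y)=\cyc b([x,y],z)$, which completes \eqref{eq:mixed}. Adding $[\hat z,b(x,y)]$ to $\partial^-_zb(x,y)$ yields \eqref{eq:pure}. The two expressions in \eqref{eq:comm} come from \eqref{eq:mixed} and the last two formulas of \eqref{eq:inner}. Finally, \eqref{eq:leib} gives $b(z,x^2)=\hat x\circ b(z,x)$, and applying $\partial_y^-$ proves \eqref{eq:square}.
\end{proof}

Formulas \eqref{eq:comm} and \eqref{eq:square} contain the Jacobson--Rickart relation
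\begin{equation}\label{eq:JR}
a(x,y)b(x,y)=b(x,y)a(x,y)=0.
\end{equation}
Putting $y=x$ in \eqref{eq:square} gives $J(x^2,x,z)=0$, and so
\begin{equation}\label{eq:cube}
J(x\circ w,x,z)=-J(x^2,w,z).
\end{equation}

We need two further properties of $J$. The equality $J(G,A,A)=0$ below is a case of \cite[Theorem~2.1]{B22}. We include a proof because the form $\kappa$ is used later.

\begin{lemma}\label{lem:kappa}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a skew-symmetric bilinear map $\kappa\colon L\times L\to U$ such that $\kappa(c,[x,y])=J(c,x,y)$. It satisfies $D_w\kappa(c,d)=-2J(c,d,w)$. Moreover, $J(G,A,A)=0$.
\item The map
$$J_5(x,y,z,w,u)=J([x,y]\circ u,z,w)+J([z,w]\circ u,x,y)$$
is alternating. In particular, $J([x,y]\circ u,x,y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $\kappa$ is well defined and skew-symmetric. For $c,d\in L$ and $w\in A$,
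$$\kappa(c,[w,d])=-J(c,d,w)=\kappa([w,c],d).$$
This gives the formula for $D_w\kappa(c,d)$ and shows that each $\ad w$ is self-adjoint for $\kappa$. A commutator of self-adjoint operators is skew-adjoint. Thus $\ad w$ is both self-adjoint and skew-adjoint when $w\in L$, and $\kappa(G,L)=0$. This proves (1).

The map $J_5$ is skew-symmetric within each of the pairs $(x,y)$ and $(z,w)$, and it is unchanged when the pairs are interchanged. It is therefore enough to show that it vanishes for $u=x$. Put $d=[z,w]$. Since $[x,y]\circ x=[x^2,y]$, the first summand is then $J(x^2,d,y)$ by \eqref{eq:comm}. The second is $-J(x^2,d,y)$ by \eqref{eq:cube}.
\end{proof}

The next lemma reduces Theorem~A to statements about the two generators of $T$.

\begin{lemma}\label{lem:ideal}
The set
$$S=\{t\in A\mid \hat t\in\Ann Q,\ \ b(t,A)\subseteq\Ann V,\ \ J(t,A,A)=0\}$$
is an ideal of $A$. If $b(x,y)\in\Ann V$, then $[x,y]\in S$.
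\end{lemma}

\begin{proof}
The derivations $D_z$ preserve $\Ann Q$ and $\Ann V$, so $[A,S]\subseteq S$. It remains to show that $t\circ x\in S$ for $t\in S$ and $x\in A$. Clearly $\hat t\circ\hat x\in\Ann Q$. By \eqref{eq:leib},
$$b(t\circ x,z)=\hat x\circ b(t,z)+\hat t\circ b(x,z).$$
The first summand lies in $\Ann V$, and so does $[\hat t,b(x,z)]=b(t,[x,z])$. Modulo $\Ann V$, the second summand thus equals both $2\hat t\,b(x,z)$ and $2b(x,z)\hat t$. It annihilates $V$ on both sides because $WV+VW\subseteq Q$. Applying $*$ gives $a(t,A)\subseteq\Ann W$, and the linearization of \eqref{eq:square} now yields $J(t\circ x,y,z)=0$.

If $b(x,y)\in\Ann V$, then $a(x,y)\in\Ann W$. The three conditions for $[x,y]$ follow from \eqref{eq:ab}, \eqref{eq:inner} and \eqref{eq:comm}, respectively.
\end{proof}

\section{Defect identities}\label{sec:id}

\subsection{Squares of commutators}

The generator $[[x,y]^2,x]$ can be handled in every characteristic other than $2$. Its linearization in $y$ already occurs in \cite[Lemma~2.3]{BZ}, in the study of nearly-standard maps.

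\begin{proposition}\label{prop:h}
For all $x,y\in A$, we have $b([x,y]^2,x)\in\Ann V$.
\end{proposition}

\begin{proof}
Fix $x$. Write $\alpha_y=a(x,y)$, $\beta_y=b(x,y)$, $J_{yz}=J(x,y,z)$, and $r'=[\hat x,r]$ for $r\in U$. Put $\Delta(y,z)=(\beta_y\beta_z)'$.

\smallskip\noindent\textit{Step 1.}
We show that $\partial_u^-\Delta(y,z)=0$ for all $u,y,z$. Let $c=[x,y]$. Then $c\circ x=[x^2,y]\in L$, and $\kappa(c\circ x,c)=0$ by Lemma~\ref{lem:kappa}(2). Hence \eqref{eq:square} gives
$$\alpha_y\circ\beta_c=2\hat x\,\kappa(c,c)-\kappa(c,c\circ x)=0.$$
Since $\beta_y'=\beta_c$, it follows that
\begin{equation}\label{eq:Delta}
\Delta(y,y)=\beta_y\circ\beta_c=\hat c\circ\beta_c=b(x,c^2).
\end{equation}
By \eqref{eq:mixed}, \eqref{eq:cube} and Lemma~\ref{lem:kappa}(1),
$$\partial^-_u\Delta(y,y)=J(c^2,x,u)=-J(c\circ x,c,u)=\tfrac12D_u\kappa(c\circ x,c)=0.$$
This settles the symmetric part of $\Delta$. By \eqref{eq:inner} and \eqref{eq:pure},
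$$\Delta(y,z)-\Delta(z,y)=b([[x,z],[x,y]],x),$$
and $\partial^-_u$ kills this element because $J(G,A,A)=0$. In view of \eqref{eq:inner}, we also see that $\Delta(y,z)$ commutes with all values of $a$.

\smallskip\noindent\textit{Step 2.}
By \eqref{eq:comm}, the element $k_{yv}=[\beta_y,\alpha_v]$ is central and skew-symmetric in $y,v$. Expanding $\partial_v^-[\hat x,\beta_y^2]=0$ gives
\begin{equation}\label{eq:k}
k_{yv}\beta_y=J_{yv}\beta_y'.
\end{equation}
From \eqref{eq:JR} and its linearization we obtain $\beta_y^2\alpha_v=-\beta_y\beta_v\alpha_y=k_{yv}\beta_y$. Therefore
$$H(y,z,v)=\beta_y\beta_z\alpha_v-J_{zv}\beta_y'$$
vanishes for $y=z$. It also vanishes for $z=v$, so it is alternating. Moving $\alpha_y$ to the right and using the linearization of \eqref{eq:k}, we get
\begin{equation}\label{eq:H}
\alpha_y\beta_z\beta_v-J_{yz}\beta_v'=\beta_z\beta_v\alpha_y-J_{vy}\beta_z'=H(z,v,y)=H(y,z,v).
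\end{equation}

\smallskip\noindent\textit{Step 3.}
By \eqref{eq:leib},
$$\beta_y\beta_{zv}-\beta_{yz}\beta_v=\beta_y\beta_z\hat v-\hat y\beta_z\beta_v+J_{zv}\beta_y-J_{yz}\beta_v.$$
Take the commutator with $\hat x$, using $\hat v'=\beta_v-\alpha_v$ and $\hat y'=\beta_y-\alpha_y$. After cancellation by \eqref{eq:H}, what remains is
$$\Delta(y,zv)-\Delta(yz,v)=\Delta(y,z)\hat v-\hat y\Delta(z,v).$$
Applying $\partial_u^-$ and Step~1 gives $\Delta(y,z)a(u,v)=\Delta(z,v)a(u,y)$. Thus $\Delta(y,z)a(u,v)$ is cyclically invariant in $y,z,v$ and skew-symmetric in $u,v$. These permutations generate $S_4$, so the expression is alternating. In particular $\Delta(y,y)a(u,v)=0$, and the proposition follows from \eqref{eq:Delta}.
\end{proof}

\subsection{Double commutators}

For $g\in G$, put
$$\Theta_g(x,y,z)=a(x,y)\,b(g,z).$$
The two factors commute by \eqref{eq:comm}, since $[G,A]\subseteq G$ and $J(G,A,A)=0$. Note that $\Theta_g(x,y,z)^*=a(g,z)b(x,y)$.

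\begin{lemma}\label{lem:theta}
For $g\in G$, the map $\Theta_g$ is alternating, and
\begin{gather}
\Theta_g([x,y],z,w)=\Theta_{[g,x]}(y,z,w)-\Theta_{[g,y]}(x,z,w),\label{eq:R1}\\
J(x,y,z)\,b(g,w)=\tfrac12\cyc\Theta_g([x,y],z,w)=\cyc\Theta_{[g,x]}(y,z,w),\label{eq:R2}\\
\Theta_g(x,y,z)-\Theta_g(x,y,z)^*=\hat gJ(x,y,z)-\tfrac12J(g\circ z,x,y).\label{eq:R3}
\end{gather}
\end{lemma}

\begin{proof}
Applying $\partial_z^-$ to $b(g,xy)=b(g,x)\hat y+\hat x\,b(g,y)$ gives
$$\Theta_g(z,y,x)+\Theta_g(z,x,y)=0,$$
so $\Theta_g$ is alternating. By \eqref{eq:jac}, $b(g,[x,y])=b([g,x],y)-b([g,y],x)$, and multiplication by $a(z,w)$ yields \eqref{eq:R1}. Formula \eqref{eq:R2} follows from \eqref{eq:jac} and \eqref{eq:R1}. The linearization of \eqref{eq:square} gives
$$a(g,x)\circ b(z,y)+a(z,x)\circ b(g,y)=2\hat gJ(z,x,y)-J(g\circ z,x,y),$$
which is \eqref{eq:R3}.
\end{proof}

We next extend \eqref{eq:JR} to the case where the repeated pair sits inside $g$.

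\begin{lemma}\label{lem:repeat}
For $x,y,w\in A$ and $d\in L$, we have $\Theta_{[[x,y],d]}(x,y,w)=0$.
\end{lemma}

\begin{proof}
Write $c=[x,y]$, $g=[c,d]$, $\alpha=a(x,y)$, $\beta=b(x,y)$, $J_u=J(x,y,u)$, and
$$\theta=\Theta_g(x,y,w),\qquad p=J_d\,\widehat{[c,w]}-\hat cJ(c,d,w),\qquad q=\tfrac12J(c^2,d,w).$$
Applying $\partial^+_d$ to $\alpha\beta=0$ gives
\begin{equation}\label{eq:first}
\alpha\,b(c,d)=J_d(\beta-\alpha).
\end{equation}
We derive three expressions for $\theta$.

First, the commutator of \eqref{eq:first} with $\hat w$ reads
$$\theta=a(c,w)b(c,d)+J_d\,\widehat{[c,w]}.$$
The factors $a(c,w)$ and $b(c,d)$ commute by \eqref{eq:comm}, so \eqref{eq:square} gives $\theta=p+q$. In particular, $\theta^*=-\theta$.

Second, $\partial_w^+J_d=\frac12D_w\kappa(d,c)=J(c,d,w)$. Applying $\partial^+_w$ to \eqref{eq:first} therefore gives
$$\theta=J_w\,b(c,d)-J(c,d,w)\beta+J_d\,b(c,w)+2J_dJ_w.$$
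Subtracting the image of this equality under $*$, we obtain $2\theta=\hat gJ_w+p$.

Third, $g\circ w=[c\circ w,d]-c\circ[w,d]$. By Lemma~\ref{lem:kappa}(2), \eqref{eq:comm} and \eqref{eq:cube},
$$J(g\circ w,x,y)=J([c\circ w,d],x,y)=J(c\circ w,c,d)=2q.$$
Hence \eqref{eq:R3} reads $2\theta=\hat gJ_w-q$.

The last two expressions give $p+q=0$, and the first then gives $\theta=0$.
\end{proof}

To use this lemma we introduce a notation that absorbs all signs. Let $n\ge7$, and let $F(c,d;y_1,\dots,y_{n-4})$ be a multilinear map of $c,d\in L$ and $y_i\in A$ that is alternating in the $y_i$. Fix $x_1,\dots,x_n\in A$. For a permutation $(i,j,k,l,p_1,\dots,p_{n-4})$ of $(1,\dots,n)$ with sign $\varepsilon$, put
$$F(ij\,|\,kl)=\varepsilon F([x_i,x_j],[x_k,x_l];x_{p_1},\dots,x_{p_{n-4}}).$$
This depends only on the disjoint two-element sets $\{i,j\}$ and $\{k,l\}$. We call it the \emph{array} of $F$. Interchanging $c$ and $d$ corresponds to interchanging the two sets, and we denote the result by $F^{\mathrm t}$.

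\begin{lemma}\label{lem:array}
Suppose that $F^{\mathrm t}=-F$ and that $F([x,y],d;x,y,\dots)=0$ identically. Then there are elements $e_{ik}=-e_{ki}$, for $i\ne k$, such that
$$F(ij\,|\,kl)=e_{ik}+e_{il}+e_{jk}+e_{jl}.$$
\end{lemma}

\begin{proof}
By linearization, $F([x,y],d;z,w,\dots)+F([z,w],d;x,y,\dots)$ vanishes for $z=x$, so it is alternating in $x,y,z,w$. Thus, for a fixed pair $\mu$, the function $f=F(\,\cdot\,|\,\mu)$ satisfies
\begin{equation}\label{eq:rect}
f(ij)+f(pq)=f(ip)+f(jq)
\end{equation}
for distinct $i,j,p,q$. For any function satisfying \eqref{eq:rect}, the element
$$f_i=\tfrac12\bigl(f(ij)+f(ij')-f(jj')\bigr)$$
does not depend on $j,j'$, and $f(ij)=f_i+f_j$. We obtain $F(ij\,|\,\mu)=e_i(\mu)+e_j(\mu)$.

By skew-symmetry, the array also satisfies \eqref{eq:rect} in its second argument. Since $n\ge7$, we may choose $j,j'$ outside any four given indices other than $i$. So each function $e_i$ satisfies \eqref{eq:rect}, and $e_i(kl)=e_{ik}+e_{il}$. The element $e_{ik}$ arises by applying the displayed three-term formula in both arguments, using disjoint triples that contain $i$ and $k$. Hence $e_{ki}=-e_{ik}$.
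\end{proof}

We come to the central identity of the paper.

\begin{proposition}\label{prop:sym}
If $\operatorname{char}\F\ne2,3$, then
$$a(x,y)\,b(g,z)=a(g,z)\,b(x,y)$$
for all $g\in G$ and $x,y,z\in A$.
\end{proposition}

\begin{proof}
The map
$$P(x,y,z,w)=a(x,y)\circ b(z,w)+a(z,w)\circ b(x,y)$$
vanishes for $z=x$ by \eqref{eq:square}, so it is alternating. By \eqref{eq:jac},
\begin{equation}\label{eq:Pjac}
\cyc P([x,y],z,u,v)=4J(x,y,z)[\hat u,\hat v].
\end{equation}
For $c,d\in L$ and $g=[c,d]$, consider the following functions of $(c,d;x,y,z)$:
\begin{gather*}
\Lambda=\Theta_g(x,y,z)-\Theta_g(x,y,z)^*,\qquad X=\hat gJ(x,y,z),\qquad Y=\tfrac14[P(c,x,y,z),\hat d\,],\\
Z=J_5(c,d,x,y,z),\qquad \Sigma=J(c,d,[x,y]\circ z).
\end{gather*}
We must prove that $\Lambda=0$. Formula \eqref{eq:R3} says that
\begin{equation}\label{eq:L1}
2\Lambda=2X-Z+\Sigma.
\end{equation}
In particular, all five functions are alternating in $x,y,z$. The functions $\Lambda,X,Z,\Sigma$ are skew-symmetric in $c,d$.

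\smallskip\noindent\textit{Step 1.}
Put $r=[x,y]\circ z\in A$ and $\rho=[\hat x,\hat y]\circ\hat z\in U$. By \eqref{eq:ab} and \eqref{eq:inner},
$$[\hat u,\rho]-\widehat{[u,r]}=[\hat x,\hat y]\circ[\hat u,\hat z]-\widehat{[x,y]}\circ\widehat{[u,z]}=-2P(u,x,y,z).$$
Since $D_g=[\ad\hat c,\ad\hat d\,]$, this and \eqref{eq:jac} give
\begin{align*}
D_g\rho&=[\hat c,\widehat{[d,r]}]-[\hat d,\widehat{[c,r]}]-8(Y-Y^{\mathrm t})\\
&=[\hat g,\hat r]+4\Sigma-8(Y-Y^{\mathrm t}).
\end{align*}
On the other hand, $\rho-\hat r=-2a(x,y)\circ\hat z$ and $\rho+\hat r=2b(x,y)\circ\hat z$. Hence, by \eqref{eq:mixed},
$$D_g\rho-[\hat g,\hat r]=\partial_g^+(\rho-\hat r)+\partial^-_g(\rho+\hat r)=-4\Lambda.$$
Therefore $\Lambda=2(Y-Y^{\mathrm t})-\Sigma$. Adding \eqref{eq:L1}, we obtain
\begin{equation}\label{eq:L2}
3\Lambda=2X+2(Y-Y^{\mathrm t})-Z.
\end{equation}

\smallskip\noindent\textit{Step 2.}
We pass to arrays with $n=7$. The letters $\lambda,\mu,\nu$ denote pairwise disjoint two-element sets of indices, and $c_\lambda=[x_i,x_j]$ for $\lambda=\{i<j\}$. For an array $F$, define
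\begin{gather*}
\dd F(\lambda\,|\,\mu)=\sum_\nu F(\nu\,|\,\mu),\qquad \sm F(\mu)=\sum_\lambda F(\lambda\,|\,\mu),\\
\mm F(i,k)=\sum_{\lambda\ni i,\ \mu\ni k}F(\lambda\,|\,\mu)\qquad(i\ne k).
\end{gather*}
These sums have $3$, $10$ and $20$ terms. Counting shows that $\sm\dd F=3\sm F$ and that, for $i\notin\mu$,
$$\sum_{\lambda\ni i}\dd F(\lambda\,|\,\mu)=2\sum_{\nu\not\ni i}F(\nu\,|\,\mu).$$
Consequently,
\begin{equation}\label{eq:md}
\sm F=0\quad\Longrightarrow\quad\mm\dd F=-2\mm F.
\end{equation}
Also $\mm F^{\mathrm t}(i,k)=\mm F(k,i)$.

Taking the commutator of \eqref{eq:Pjac} with $\hat d$ gives $\dd Y=X$. We claim that $\sm X=0$. Fix $\mu$ and put $d=c_\mu$. The derivation $D_d$ is inner, so $\sm X(\mu)=-D_d\omega$, where
$$\omega=\sum_\lambda\pm\,\widehat{c_\lambda}\,J(x_p,x_q,x_m).$$
Here $p,q,m$ are the indices outside $\lambda\cup\mu$, and the signs are those in the definition of an array. By \eqref{eq:Pjac}, for every $v\in A$,
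$$4[\omega,\hat v]=\sum_{\lambda,\nu}\pm P(c_\nu,x_m,c_\lambda,v),$$
where $m$ is now the index outside $\lambda\cup\mu\cup\nu$. The sign is unchanged when $\lambda$ and $\nu$ are interchanged, so the terms cancel in pairs. Thus $\omega$ is central and $\sm X=0$. It follows that $\sm Y=0$, and \eqref{eq:md} gives $\mm X=-2\mm Y$. Since $\mm X$ is skew-symmetric,
\begin{equation}\label{eq:mY}
\mm(X+Y-Y^{\mathrm t})=0.
\end{equation}

\smallskip\noindent\textit{Step 3.}
Let $c=[u,v]$. By Lemma~\ref{lem:kappa}(2) and the Jacobi identity,
$$\cyc J_5([x,y],d,z,u,v)=-\cyc J_5([x,y],z,u,v,d)=-\cyc J(c\circ d,[x,y],z).$$
The last expression is symmetric in $c,d$. Hence $(\dd Z)^{\mathrm t}=\dd Z$, and
$$3\sm Z(\mu)=\sum_\lambda\dd Z(\mu\,|\,\lambda)=\sum_{\lambda,\nu}Z(\nu\,|\,\lambda)=0.$$
By \eqref{eq:md}, the skew-symmetric function $-2\mm Z$ equals the symmetric function $\mm\dd Z$. So $\mm Z=0$. Now \eqref{eq:L2} and \eqref{eq:mY} give $\mm\Lambda=0$.

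We also have $\Sigma=\kappa(d,[[x,y]\circ z,c])$. The full alternation of $[[x,y]\circ z,[u,v]]$ is zero, because moving two adjacent variables past three others is an even permutation. Since this alternation produces $12\,\sm\Sigma$, we get $\sm\Sigma=0$. By \eqref{eq:L1}, $\sm\Lambda=0$.

\smallskip\noindent\textit{Step 4.}
By Lemmas~\ref{lem:repeat} and \ref{lem:array}, $\Lambda(ij\,|\,kl)=e_{ik}+e_{il}+e_{jk}+e_{jl}$ with $e_{ik}=-e_{ki}$. Put $s_k=\sum_{i\ne k}e_{ik}$. Then
$$\sm\Lambda(kl)=4(s_k+s_l),\qquad \mm\Lambda(i,k)=12e_{ik}+4(s_k-s_i).$$
The first formula forces all $s_k$ to vanish, and the second then forces all $e_{ik}$ to vanish. Hence $\Lambda=0$.
\end{proof}

One further commutator makes $\Theta_g$ vanish. The second part of the next statement is our substitute in characteristic $3$.

\begin{corollary}\label{cor:vanish}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
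\item If $\operatorname{char}\F\ne2,3$, then the values of $J$ annihilate $a(G,A)$ and $b(G,A)$. Moreover, $b([G,A],A)$ and $b(G,L)$ are contained in $\Ann V$.
\item In every characteristic other than $2$, $b([[G,G],A],A)\subseteq\Ann V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $g\in G$ and $x_1,\dots,x_4\in A$, let $t_i$ be $(-1)^{i-1}$ times the value of $\Theta_{[g,x_i]}$ at the other three $x_j$, taken in increasing order. If all values of $J$ annihilate $b(g,A)$, then by \eqref{eq:R2} any three of the $t_i$ have sum zero. In that case the $t_i$ are equal to one another and $3t_1=0$.

For (1), Proposition~\ref{prop:sym} and \eqref{eq:R3} show that $\hat gJ(x,y,z)$ is central. Therefore $J(x,y,z)\bigl(b(g,w)-a(g,w)\bigr)=0$. The proposition also gives
$$\cyc a([x,y],z)\,b(g,w)=a(g,w)\cyc b([x,y],z),$$
that is, $J(x,y,z)\bigl(b(g,w)+a(g,w)\bigr)=0$. This proves the first assertion. Hence $t_1=0$, which is the assertion on $b([G,A],A)$. The one on $b(G,L)$ follows from \eqref{eq:R1}.

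For (2), let $g=[g_1,g_2]$ with $g_1,g_2\in G$. Apply \eqref{eq:R2} to $g_1$ with $z=g_2$, and use \eqref{eq:R1}. This gives
$$\Theta_g(x,y,w)=\Theta_{g_1}([x,y],w,g_2).$$
By the Jacobi identity and \eqref{eq:R2}, the values of $J$ annihilate $b(g,A)$. So the $t_i$ are equal. By \eqref{eq:R1},
$$t_1+t_2=\Theta_g(x_3,x_4,[x_1,x_2])=\Theta_{g_1}([x_3,x_4],[x_1,x_2],g_2)=-(t_3+t_4).$$
Thus $4t_1=0$.
\end{proof}

It remains to show that the image of $[G,A]$ annihilates $Q$.

\begin{proposition}\label{prop:f}
If $\operatorname{char}\F\ne2,3$, then $\widehat{[g,u]}\in\Ann Q$ for all $g\in G$ and $u\in A$.
\end{proposition}

\begin{proof}
\textit{Step 1.}
Put
$$R_g(u,x,y,z,w)=\widehat{[g,u]}\,b(x,y)\,a(z,w).$$
By \eqref{eq:comm} and \eqref{eq:square}, the elements $[b(x,y),a(z,w)]$ and $b(x,y)a(x,w)$ lie in the ideal generated by the values of $J$. They are therefore annihilated by $a(g,u)$ and $b(g,u)$. Using Proposition~\ref{prop:sym}, we get
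\begin{align*}
a(g,u)b(x,y)a(z,w)&=\Theta_g(u,x,y)\,a(z,w),\\
b(g,u)b(x,y)a(z,w)&=\Theta_g(u,z,w)\,b(x,y),
\end{align*}
and both expressions vanish for $z=x$. So both are alternating in all five variables. Adding them shows that $R_g$ is alternating and that
\begin{equation}\label{eq:R}
R_g(u,x,y,z,w)=\Theta_g(u,x,y)\,\widehat{[z,w]}.
\end{equation}
By Lemmas~\ref{lem:repeat} and \ref{lem:array}, the array of $R_{[c,d]}$, with $n=9$, has the form
$$R(ij\,|\,kl)=e_{ik}+e_{il}+e_{jk}+e_{jl},\qquad e_{ik}=-e_{ki}.$$

\smallskip\noindent\textit{Step 2.}
We show that $R_g=0$. By \eqref{eq:leib} and Corollary~\ref{cor:vanish}(1),
\begin{equation}\label{eq:Rb}
R_g(u,x,y,z,w)=b([g,u]x,y)\,a(z,w).
\end{equation}
Let $\Alt$ denote the alternating sum over the variables $y_i$ that occur. By the Jacobi identity,
$$\Alt\,[[[y_1,y_2],[y_3,v]],y_4]=\tfrac12\Alt\,[[y_1,y_2],[[y_3,y_4],v]].$$
Replace $v$ by $vy_5$, alternate over $y_1,\dots,y_5$, and expand the right side by the Leibniz rule. Every term containing some $[[y_i,y_j],y_k]$ disappears. Hence
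$$\Alt\,[[[y_1,y_2],[y_3,v]],y_4]\,y_5=\Alt\,[[[y_1,y_2],[y_3,vy_5]],y_4]\in[G,A].$$
Take $v=x_m$, and let the $y_i$ be the $x_i$ indexed by a five-element set $\Omega$ with $m\notin\Omega$. Then \eqref{eq:Rb} and Corollary~\ref{cor:vanish}(1) give
$$0=\sum_{k\in\Omega}\ \sum_{\{i,j\}\subseteq\Omega\setminus\{k\}}R(ij\,|\,km)=12\sum_{i\in\Omega}e_{im}.$$
Comparing two sets $\Omega$ that differ in one element shows that $e_{im}$ does not depend on $i$. Skew-symmetry then forces $e_{im}=0$. Thus $R_g=0$.

\smallskip\noindent\textit{Step 3.}
Let $c\in L$ and $z\in A$. By \eqref{eq:leib}, $b(g,zc)=b(g,z)\hat c+\hat z\,b(g,c)$. Left multiplication by $a(x,y)$ kills the first summand by \eqref{eq:R} and Step~2, and the second by Corollary~\ref{cor:vanish}(1). Since $K(A)=L+AL$, it follows that $\Theta_g$ vanishes whenever one argument lies in $K(A)$.

Let $\pi\colon U\to A$ be the homomorphism with $\pi(\hat x)=x$. Then $\pi(V)=0$ and $\pi(W)=K(A)$. We claim that
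\begin{equation}\label{eq:pi}
\widehat{[g,u]}\,r=b(g,u)\,\widehat{\pi(r)}\qquad(r\in W).
\end{equation}
For $r=b(x,y)$ this follows from \eqref{eq:ab} and Proposition~\ref{prop:sym}. If it holds for $r$ and $k=\pi(r)$, then it holds for $r\hat z$, because
$$b(g,u)\bigl(\widehat{kz}-\hat k\hat z\bigr)=\Theta_g(k,z,u)=0.$$
The values of $b$ generate $W$ as a right ideal, so \eqref{eq:pi} is proved. It gives $\widehat{[g,u]}\,Q=0$. Applying $*$ gives $Q\,\widehat{[g,u]}=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $S$ be the ideal of Lemma~\ref{lem:ideal}. It contains all $[[x,y]^2,x]$ by Proposition~\ref{prop:h}, and it contains $[[[G,G],A],A]$ by Corollary~\ref{cor:vanish}(2). If $\operatorname{char}\F\ne3$, it contains $[G,A]$ by Lemma~\ref{lem:kappa}(1), Corollary~\ref{cor:vanish}(1) and Proposition~\ref{prop:f}. Thus $I\subseteq S$ in every case.

Let $\psi\colon U\to C$ be the surjective homomorphism with $\psi(\hat x)=\varphi(x)$. It carries the universal defects to those of $\varphi$, and it maps $V$ and $W$ onto $V_\varphi$ and $W_\varphi$. We have $b(I,A)\subseteq\Ann V$, hence also $a(I,A)\subseteq\Ann W$, and $J(I,A,A)=0$. Applying $\psi$ proves (1) and (3).

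For (2), put $N=\psi(Q)$. The stated inclusions hold, and $N$ annihilates $\varphi(I)$ because $I\subseteq S$. The map $x\mapsto\hat x+V$ is a surjective homomorphism $A\to U/V$, so $V=\ker\pi$. In the same way, $W$ is the kernel of the canonical map $U\to A^{\mathrm{op}}$. Hence the homomorphism
$$U\to A\oplus A^{\mathrm{op}},\qquad \hat x\mapsto(x,x^{\mathrm{op}}),$$
has kernel $Q$. It maps $W$ onto $K(A)\oplus0$ and $V$ onto $0\oplus K(A)^{\mathrm{op}}$. We obtain a homomorphism
$$K(A)\oplus K(A)^{\mathrm{op}}\cong(V+W)/Q\longrightarrow C/N$$
that sends $(k,k^{\mathrm{op}})$ to $\varphi(k)+N$. Its restrictions to the two summands give the required homomorphism and antihomomorphism.
\end{proof}

\section{Sharpness of the \texorpdfstring{$T$}{T}-ideal}\label{sec:sharp}

Write $\Id(R)$ for the $T$-ideal of identities of an algebra $R$. In characteristic zero, Popov \cite{Pop} proved that $\Id(E\otimes E)$ is generated by the two polynomials that define $T$. Kemer \cite{Kem} proved that $E\otimes E$ and $\ME$ have the same identities. Thus
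\begin{equation}\label{eq:popov}
T=\Id(\ME)\qquad\text{if }\operatorname{char}\F=0.
\end{equation}

The Jordan superalgebra of $(1|1)$-matrices is known to have exceptional specializations; see Mart\'inez and Zelmanov \cite{MZ}. Our example comes from the familiar action of $\mathrm{SL}_2$ on its odd part. From now on, $e_{ij}$ denotes a matrix unit.

\begin{proof}[Proof of Theorem B]
For $r,s\in E_0$ and $\xi,\eta\in E_1$, define
$$\varphi\begin{pmatrix}r&\xi\\ \eta&s\end{pmatrix}=\begin{pmatrix}r&\xi+\eta\\ \eta&s\end{pmatrix}.$$
Since $\eta^2=0$ and
$$\begin{pmatrix}r&\xi\\ \eta&s\end{pmatrix}^2=\begin{pmatrix}r^2+\xi\eta&(r+s)\xi\\ (r+s)\eta&s^2-\xi\eta\end{pmatrix},$$
the linear bijection $\varphi$ preserves squares. It is therefore a Jordan automorphism.

Take a nonzero element of $I$ and multiply it on both sides by suitable matrix units, attaching unused Grassmann generators to the off-diagonal ones. This produces an element $x=\eta_1e_{21}\in I$ with $0\ne\eta_1\in E_1$. The ideal $I$ is invariant under the automorphisms of $A$ that permute the Grassmann generators. So it also contains $y=\eta_2e_{21}$ and $z=\eta_3e_{21}$, where $\eta_1,\eta_2,\eta_3$ are nonzero and involve disjoint sets of generators. In particular $\eta_1\eta_2\eta_3\ne0$.

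We have $a(x,e_{11})=\eta_1e_{12}$ and $b(y,e_{11})=\eta_2e_{21}$. Their product is nonzero, which proves (1).

Next, $x=[x,e_{11}]$ and $y=[y,e_{11}]$ lie in $K(A)$, and $xy=yx=0$. If the map in (2) were standard, we would have $\varphi(x)\varphi(y)\in N$. This is impossible, since
$$\varphi(x)\varphi(y)\varphi(z)=\eta_1\eta_2\eta_3(e_{12}+e_{21})\ne0.$$

Finally, $J(x,y,e_{11})=a(y,x)=\eta_1\eta_2(e_{11}+e_{22})\ne0$, which proves (3).

Thus a $T$-ideal for which some part of Theorem~A holds must vanish on $\ME$. In characteristic zero it lies in $T$ by \eqref{eq:popov}. The converse is Theorem~A.
\end{proof}

\section{Consequences for the defect intersection}\label{sec:cons}

We first check that Theorem~A contains \cite[Theorem~A]{Nam}, also in characteristic~$3$.

\begin{corollary}\label{cor:nam}
If $A=\Alg(G)$, then the ideal $I$ of Theorem~A equals $A$. Whenever $I=A$, every Jordan homomorphism on $A$ satisfies \eqref{eq:nam}.
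\end{corollary}

\begin{proof}
Suppose that $A=\Alg(G)$. Then $A=K(A)$. The identity
$$[gh,x]=[g,hx]+[h,xg]$$
gives $L=[G,A]\subseteq G$. Hence $L=G=[G,G]=[G,A]$, so $L\subseteq I$ and $I=A$.

If $I=A$, orthogonality is part (1) of Theorem~A. Moreover, $\varphi$ is both a homomorphism and an antihomomorphism modulo $V_\varphi+W_\varphi$. So this ideal contains $\varphi(K(A))=\varphi(A)$.
\end{proof}

For a general $\varphi$, the intersection $V_\varphi\cap W_\varphi$ may be larger than the ideal $N$. It is still controlled at the cost of one more commutator.

\begin{corollary}
Assume that $\operatorname{char}\F\ne2,3$. Let $I'$ be the ideal of $A$ generated by $[T(A),A]$ and the values of $[[x,y]^2,x]$. Then $I'$ contains $T(A)K(A)+K(A)T(A)$, and $\varphi(I')$ annihilates $V_\varphi\cap W_\varphi$ for every Jordan homomorphism $\varphi$ on $A$.
\end{corollary}

\begin{proof}
The inclusion follows from $t[x,y]=[tx,y]-[t,y]x$ and its mirror image. The set of all $t\in A$ with $\hat t\in\Ann V+\Ann W$ is closed under Jordan products with $A$. Using the derivations $D_z$, we see that it is also closed under commutators with $A$. So it is an ideal. By \eqref{eq:ab}, Theorem~A(1) and Proposition~\ref{prop:h}, it contains the generators of $I'$. Thus every element of $\varphi(I')$ is the sum of an element annihilating $V_\varphi$ and an element annihilating $W_\varphi$.
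\end{proof}

We also obtain a form of Herstein's theorem that needs neither surjectivity nor a hypothesis on the domain. It extends \cite[Corollary~5.2(2)]{Nam}.

\begin{corollary}
Let $I$ be as in Theorem~A, and let $\varphi\colon A\to B$ be a Jordan homomorphism such that $\Alg(\varphi(A))$ is prime. Then $\varphi$ is a homomorphism, or $\varphi$ is an antihomomorphism, or $\varphi(I)=0$.
\end{corollary}

\begin{proof}
By Theorem~A(2), the product of $V_\varphi$, $W_\varphi$ and the ideal generated by $\varphi(I)$ is zero. One of these three ideals must vanish.
\end{proof}

\section{The case \texorpdfstring{$A=T(A)$}{A=T(A)}}\label{sec:conv}

Assume now that $\operatorname{char}\F=0$. We use two theorems of Kemer \cite{Kem}. First, for a PI-algebra $R$ there are finitely many verbally prime $T$-ideals containing $\Id(R)$ whose intersection is nilpotent modulo $\Id(R)$. Second, the nonzero proper verbally prime $T$-ideals are the ideals of identities of the algebras $\mathrm M_n(\F)$, $\mathrm M_n(E)$ and $\mathrm M_{k,l}(E)$.

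The only algebras in this list that do not contain $\mathrm M_2(\F)$ are $\F$, $E$ and $\ME$, and their ideals of identities form a chain. Since a nonzero algebra with $R=R^2$ is not nilpotent, we obtain the following.

\begin{lemma}\label{lem:kemer}
Let $R=R^2\ne0$ satisfy an identity that fails in $\mathrm M_2(\F)$. Then there is $D\in\{\F,E,\ME\}$ such that $\Id(R)\subseteq\Id(D)$ and some nonzero quotient of $R$ satisfies all identities of $D$.
\end{lemma}

The automorphism of Section~\ref{sec:sharp} has an infinitesimal analogue that is given by a polynomial. It is therefore available on every algebra satisfying the identities of $\ME$.

\begin{lemma}\label{lem:der}
Put $\delta(y)=[x,u][x,y][x,v]$. Then $\delta(y^2)=y\circ\delta(y)$ is an identity of $\ME$, whereas
\begin{equation}\label{eq:nonid}
\bigl(\delta(yz)-\delta(y)z-y\delta(z)\bigr)[s,t]=0
\end{equation}
is not.
\end{lemma}

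\begin{proof}
Let $r=x_{11}-x_{22}$. If $x$ is diagonal, then $[x,y]=r(y_{12}e_{12}-y_{21}e_{21})$, and so
$$\delta(y)=r^3\bigl(u_{12}v_{12}\,y_{21}\,e_{12}-u_{21}v_{21}\,y_{12}\,e_{21}\bigr).$$
Since $y_{12}^2=y_{21}^2=0$, both $\delta(y^2)$ and $y\circ\delta(y)$ equal $(y_{11}+y_{22})\delta(y)$.

If $r$ is invertible, conjugation by $1+r^{-1}(x_{21}e_{21}-x_{12}e_{12})$ makes $x$ diagonal, so the identity again holds. For arbitrary $x$, it therefore holds for $x+\tau e_{11}$ for all but one $\tau\in\F$. Being polynomial in $\tau$, it holds for $\tau=0$.

Now let $\eta_1,\dots,\eta_4$ be distinct Grassmann generators. Take $x=z=t=e_{11}$, $u=\eta_1e_{12}$, $v=\eta_2e_{12}$, $y=\eta_3e_{21}$ and $s=\eta_4e_{21}$. The left side of \eqref{eq:nonid} is then $\eta_1\eta_2\eta_3\eta_4e_{11}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Corollary~\ref{cor:nam} shows that (1) implies (2) and that (2) implies (3). Assume (3), and note that it passes to quotients of $A$. Applied to the identity map, it gives $A=K(A)$, and hence $A=A^2$. Suppose that $A\ne\Alg(G)$.

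For $g,g'\in G$ and $x\in A$, we have $[g,g']x=[g,g'x]-g'[g,x]\in\Alg(G)$. Since $[G,G]$ is a Lie ideal, the ideal it generates lies in $\Alg(G)$ and is therefore proper. Passing to the quotient, we may assume that $A\ne0$ and $[G,G]=0$. This identity fails in $\mathrm M_2(\F)$. By Lemma~\ref{lem:kemer}, we may assume further that $A$ satisfies all identities of $\ME$.

Fix $x,u,v\in A$, and let $\delta$ be as in Lemma~\ref{lem:der}. Then $y\mapsto y+\epsilon\delta(y)$ is a Jordan homomorphism from $A$ to $A\otimes\F[\epsilon]/(\epsilon^2)$. Its defects satisfy
$$a(y,z)\,b(s,t)=\epsilon\bigl(\delta(yz)-\delta(y)z-y\delta(z)\bigr)[s,t].$$
By (3), the algebra $A$ satisfies \eqref{eq:nonid}. Apply Lemma~\ref{lem:kemer} once more. The case $D=\ME$ is now excluded by Lemma~\ref{lem:der}. So we may assume that $A\ne0$ satisfies $[[x,y],z]=0$.

The product $\frac12x\circ y$ then turns $A$ into a commutative associative algebra $B$, and the identity map $\varphi\colon A\to B$ is a Jordan homomorphism with $V_\varphi=W_\varphi$. By (3), $V_\varphi=B$ and $B^2=0$. Thus $A$ is anticommutative, and
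$$xyz=-yzx=yxz=-xyz$$
for all $x,y,z\in A$. Hence $A=A^3=0$, a contradiction.
\end{proof}

\begin{remark}
For unital algebras, the conditions of Theorem~C are equivalent to $A=K(A)$ by \cite[Section~7]{Nam}. This fails without an identity. Let $A$ be the direct limit of copies of the nonunital Grassmann algebra on $\eta_0,\eta_1,\dots$ under the embeddings $\eta_n\mapsto\eta_{3n}\eta_{3n+1}\eta_{3n+2}$. Then $A=K(A)\ne0$ and $A$ satisfies $[[x,y],z]=0$. The map $A\to B$ in the last paragraph of the proof has $V_\varphi=W_\varphi=B$ and $V_\varphi W_\varphi\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B22} M.~Bre\v{s}ar, \emph{Jordan maps and zero Lie product determined algebras}, Turkish J. Math. \textbf{46} (2022), 1691--1698.

\bibitem{B25} M.~Bre\v{s}ar, \emph{Splittable Jordan homomorphisms and commutator ideals}, arXiv:2410.07052.

\bibitem{BZ} M.~Bre\v{s}ar and E.~Zelmanov, \emph{Jordan homomorphisms and T-ideals}, arXiv:2508.07191.

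\bibitem{Her} I.~N.~Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc. \textbf{81} (1956), 331--341.

\bibitem{JR} N.~Jacobson and C.~E.~Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

\bibitem{Kem} A.~R.~Kemer, \emph{Ideals of Identities of Associative Algebras}, Transl. Math. Monogr., vol.~87, Amer. Math. Soc., Providence, RI, 1991.

\bibitem{MZ} C.~Mart\'inez and E.~Zelmanov, \emph{Specializations of Jordan superalgebras}, Canad. Math. Bull. \textbf{45} (2002), 653--671.

\bibitem{McC} K.~McCrimmon, \emph{The Zelmanov approach to Jordan homomorphisms of associative algebras}, J. Algebra \textbf{123} (1989), 457--477.

\bibitem{Nam} Cao Minh Nam, \emph{Orthogonality of defect ideals for Jordan homomorphisms}, arXiv:2610.17518.

\bibitem{Pop} A.~P.~Popov, \emph{Identities of the tensor square of a Grassmann algebra}, Algebra and Logic \textbf{21} (1982), 296--316.

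\bibitem{Zel} E.~I.~Zelmanov, \emph{On prime Jordan algebras.~II}, Sibirsk. Mat. Zh. \textbf{24} (1983), 89--104.

\end{thebibliography}

\end{document}
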